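\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathcal{I}_s}
\newcommand{\Hb}{\overline{H}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title[Optimal homogenization rates and Orowan's law]{Optimal homogenization rates and Orowan's law for fractional Peierls--Nabarro equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We quantify the periodic homogenization of the Peierls--Nabarro equation driven by an anisotropic L\'evy operator of order $2s$, with $s\in(0,1)$. The error is $O(1/|\log\ep|)$ uniformly in space, and this rate is optimal for every $s\ne1/2$. The rate becomes algebraic when the stress does not depend on time and the potential is of class $C^{2,\beta}$.

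We also prove Orowan's law in every dimension and for every non-constant periodic $C^{1,1}$ potential, with no relation imposed between dislocation density and stress.
\end{abstract}

\subjclass[2020]{35B27, 35R11, 35K57, 74Q15.}
\keywords{Crystal dislocation, rate of convergence, fractional operators.}

\maketitle

\section{Introduction}

This paper is concerned with the speed at which a non-local model of crystal dislocations approaches its macroscopic limit. The unknown is the displacement of the atoms along a slip plane. It evolves under a long-range elastic force, a periodic lattice potential and an applied stress; see \cite{DPV} for a survey.
\bigskip

Homogenization was proved by Monneau and Patrizi \cite{MP1} for operators of order one, and by Patrizi and Valdinoci \cite{PV} for all the other orders in $(0,2)$. Both papers give locally uniform convergence, without a rate. Here we find the rate, under the same hypotheses. We also remove the restrictions under which Orowan's law was derived in \cite{MP2,PV}.
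\bigskip

Let us describe the setting. For $s\in(0,1)$ put
$$\I[\varphi](x):=PV\int_{\R^N}(\varphi(x+z)-\varphi(x))\,\mu(dz),\qquad
\mu(dz):=g\Big(\frac z{|z|}\Big)\frac{dz}{|z|^{N+2s}}.$$
Our standing assumptions are:
\begin{itemize}
\item[(H1)] $g$ is continuous, positive and even on ${\bf S}^{N-1}$;
\item[(H2)] $W\in C^{1,1}(\R)$ is $1$-periodic;
\item[(H3)] $\sigma(t,x)$ is Lipschitz and $1$-periodic in each variable;
\item[(H4)] $u_0\in W^{2,\infty}(\R^N)$ if $s\ge\frac12$, and $u_0\in W^{1,\infty}(\R^N)$ if $s<\frac12$.
\end{itemize}
With $h:=\ep^{\min\{1,2s\}}$ and $\nu:=\ep^{2s}/h$, the problems of \cite{MP1,PV} take the form
\begin{equation}\label{ueps}
\begin{cases}
\p_tu^\ep=\nu\,\I[u^\ep]-W'\left(\frac{u^\ep}{h}\right)+\sigma\left(\frac th,\frac x\ep\right)&\text{in }\R^+\times\R^N\\
u^\ep(0,x)=u_0(x)&\text{on }\R^N.
\end{cases}
\end{equation}
The effective Hamiltonian is $\Hb(p,L):=\lim_{\tau\to\infty}w(\tau,y)/\tau$, where
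\begin{equation}\label{cell}
\p_\tau w=\I[w]+L-W'(w+p\cdot y)+\sigma(\tau,y)
\end{equation}
and $w(0,\cdot)=0$. It is continuous, and non-decreasing in $L$. By \cite{MP1,PV}, $u^\ep$ converges to the viscosity solution $u^0$ of
\begin{equation}\label{ueff}
\p_tu^0=\begin{cases}\Hb(\nabla u^0,0)&\text{if }s>\frac12\\
\Hb(\nabla u^0,\I[u^0])&\text{if }s=\frac12\\
\Hb(0,\I[u^0])&\text{if }s<\frac12,\end{cases}\qquad u^0(0,\cdot)=u_0.
\end{equation}
We bound the error in terms of the modulus
$$\omega(\delta):=\sup_{p,L}\big(\Hb(p,L+\delta)-\Hb(p,L)\big).$$

\begin{thm}[Rate of convergence]\label{rate}
Assume (H1)--(H4) and let $s\in(0,1)$. There is $\alpha=\alpha(s)>0$ such that, for all $t\ge0$ and $\ep\in(0,\frac12]$,
$$\sup_{x\in\R^N}|u^\ep(t,x)-u^0(t,x)|\le C\big(\ep^\alpha+t\,\omega(\ep^\alpha)\big)\le C'\Big(\ep^\alpha+\frac t{|\log\ep|}\Big).$$
The constants depend on $u_0$ only through a bound for its norm in (H4).
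\end{thm}

The logarithm cannot be removed in either of the two regimes of \cite{PV}, even at a single point and for a single smooth datum.

\begin{thm}[Optimality]\label{sharp}
Assume (H1) and $s\ne\frac12$. Let $\sigma\equiv\frac14$ and $W'(u)=\frac14-\dist(u,\Z)$. There are $c>0$ and $u_0\in C^\infty(\R^N)$, bounded together with each of its derivatives, such that
$$\liminf_{\ep\to0}\,|\log\ep|\,\big(u^\ep(t,0)-u^0(t,0)\big)\ge ct\qquad\text{for every }t\in(0,1].$$
\end{thm}

The two regimes need different examples. For $s>\frac12$, a local maximum is at rest for the limit equation, while $u^\ep$ is lifted there by the vanishing non-local force. For $s<\frac12$, we use a stationary solution of \eqref{ueff} made of very sparse bumps, each of which emits accelerating fronts at the microscopic scale.

In this example $W''$ is discontinuous. For stationary stresses, a little more regularity changes the rate.

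\begin{thm}[Algebraic rate]\label{alg}
Assume (H1)--(H4) and let $s\in(0,1)$. Suppose that $\sigma$ does not depend on $t$ and that $W\in C^{2,\beta}(\R)$ for some $\beta\in(0,1)$. Then $\omega(\delta)\le C\delta^\gamma$ for some $\gamma\in(0,1]$ and all $\delta\in(0,1]$. Hence
$$\sup_{x\in\R^N}|u^\ep(t,x)-u^0(t,x)|\le C(1+t)\,\ep^{\alpha\gamma}.$$
\end{thm}

We do not optimize $\alpha$ and $\gamma$. We also leave two questions open: whether the logarithm is optimal for $s=\frac12$, and whether it can occur with a smooth $W$ and a time-dependent $\sigma$.
\bigskip

The closest earlier estimate is due to Ibrahim and Monneau \cite{IM}. For scalar ODEs with both slow and fast variables they obtained the error $Ct/|\log\ep|$, and showed that it is attained at times $t\sim\ep|\log\ep|$; see also \cite{Ni}. We take from \cite{IM} the logarithmic bound on $\omega$ and the observation that a nonlinearity with a corner at its zero saturates it. For first order equations depending on $u/\ep$, the rate $\ep^{1/3}$ is proved in \cite{AP} and the convex case is treated in \cite{MNT}. Algebraic rates for non-local equations without this dependence can be found in \cite{CRT,KNW}. We know of no previous rate for \eqref{ueps}.

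The proof of Theorem \ref{rate} follows the pattern of the error estimates for monotone schemes \cite{S}, and avoids the extra space variable of \cite{MP1,PV}. Theorem \ref{sharp} rests on the acceleration of fractional KPP fronts \cite{CR}, which we capture with Kaplan's test function method \cite{K}.
\bigskip

We now turn to Orowan's law. For $p\in\R^N$ set
$$|p|_g:=\Big(\int_{\R^N}(1-\cos(p\cdot z))\,\mu(dz)\Big)^{1/(2s)},$$
so that $|p|_g=|p|$ when $\I=-(-\Delta)^s$.

\begin{thm}[Orowan's law]\label{orowan}
Assume (H1) and (H2), with $W$ non-constant. Let $\sigma\equiv0$ and $s\in(0,1)$. For each connected component $J$ of $\{W>\min W\}$ there is an increasing solution $\phi_J$ of $-(-\Delta)^s\phi=W'(\phi)$ in $\R$ with range $J$, unique up to translations. Moreover
$$\lim_{\substack{(p,L)\to(0,0)\\ p\ne0,\ L\ne0}}\frac{\Hb(p,L)}{|p|_g\,L}=c_0\in(0,\infty),\qquad \frac1{c_0}=\sum_J\int_\R(\phi_J')^2,$$
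where the sum runs over the components modulo $\Z$.
\end{thm}

In \cite[Theorem 1.4]{PV}, which extends \cite{MP2}, this is proved for $N=1$ along the curves $(\delta p_0,\delta^{2s}L_0)$. There $W$ is of class $C^{4,\beta}$, has a single non-degenerate global minimum per period, and is even if $s<\frac12$. A dynamical derivation for $N=1$ and $s=\frac12$ is given in \cite{PS}.

Those proofs superpose layers and need their asymptotics. We use instead an exact hull function, in the spirit of \cite{FIM}, and the classical energy identity for travelling waves. The facts about a single layer are known for more regular potentials \cite{CS,PSV}; see \cite{DDPV} for degenerate wells. We prove them under (H2) by passing to the inverse function, a device used in \cite{AB}.
\bigskip

Section \ref{Scell} collects three estimates at the microscopic scale. Theorems \ref{rate}, \ref{sharp}, \ref{alg} and \ref{orowan} are then proved in Sections \ref{Srate}, \ref{Ssharp}, \ref{Salg} and \ref{Sor}, in this order.

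\subsection{Notation and known facts}
We write $F(\tau,y,u):=-W'(u)+\sigma(\tau,y)$, $M:=\|F\|_\infty$, $K:=\max\{1,\|W''\|_\infty\}$ and $\langle y\rangle:=\sqrt{1+|y|^2}$. If $u^\ep$ solves \eqref{ueps}, then $u(\tau,y):=u^\ep(h\tau,\ep y)/h$ solves $\p_\tau u=\I[u]+F(\tau,y,u)$.

Let $P_\tau$ be the semigroup generated by $\I$. Its kernel satisfies $k_\tau(y)=\tau^{-N/(2s)}k_1(\tau^{-1/(2s)}y)$ and, by \cite{CK},
\begin{equation}\label{heat}
C^{-1}\langle y\rangle^{-N-2s}\le k_1(y)\le C\langle y\rangle^{-N-2s}.
\end{equation}
By \cite{FR}, a bounded solution of $\p_\tau v=\I[v]+G$ in $(0,2]\times\R^N$, with $G$ bounded, is H\"older continuous on $[1,2]\times\R^N$, and there
\begin{equation}\label{holder}
\|v(\tau,\cdot)\|_{C^\theta}\le C_\theta(\|v\|_\infty+\|G\|_\infty)\qquad\text{for }0<\theta<\min\{1,2s\}.
\end{equation}
If $G$ is H\"older continuous, then $\p_\tau v$ and $\I[v]$ are bounded and H\"older continuous on the same set. Thus the solutions of \eqref{ueps} and \eqref{cell} are classical for positive times and satisfy Duhamel's formula. We use freely the comparison principle for these equations and for \eqref{ueff}. For the latter we refer to \cite{MP1,PV}, whose definition of viscosity solution we adopt.

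\section{The cell problem}\label{Scell}

The first estimate is a uniform version of the ergodic property of \cite{MP1,PV}.

\begin{lem}[Ergodicity]\label{erg}
There is $C_0$ such that, for all $p\in\R^N$ and $L,b\in\R$, the solution of
\begin{equation}\label{cellb}
\p_\tau w=\I[w]+L+F(\tau,y,b+p\cdot y+w),\qquad w(0,\cdot)=0,
\end{equation}
satisfies $|w-\Hb(p,L)\tau|\le C_0$. Moreover $\omega$ is subadditive, and $\delta\le\omega(\delta)\le C/|\log\delta|$ for $\delta\in(0,1)$.
\end{lem}

\begin{proof}
By comparison and periodicity, changing $b$ changes $w$ by at most $1$, so take $b=0$. For $j\in\Z^N$, the function $w(\tau,y+j)+p\cdot j-\lfloor p\cdot j\rfloor$ is a solution with datum in $[0,1)$. Hence $|w(\tau,y+j)-w(\tau,y)|\le1$.

By scaling there is $\tau_0$ with $\|k_{\tau_0}(\cdot+z)-k_{\tau_0}\|_{L^1}\le1$ for $|z|\le\sqrt N$. Duhamel's formula then gives
$$\osc w(\tau+\tau_0,\cdot)\le1+\tfrac12\osc w(\tau,\cdot)+2M\tau_0.$$
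Since $\osc w(\tau,\cdot)\le 2M\tau$, it follows that $\osc w(\tau,\cdot)\le C$ for all $\tau$.

By comparison, $a_n:=\lceil\sup w(n,\cdot)\rceil$ is subadditive and $b_n:=\lfloor\inf w(n,\cdot)\rfloor$ is superadditive. Therefore $b_n\le n\Hb(p,L)\le a_n\le b_n+C$. Duhamel's formula gives $|\Hb(p,L)-L|\le M$ and extends the estimate to non-integer times.

Subadditivity of $\omega$ is clear. It yields $n\omega(\delta)\ge\omega(n\delta)\ge n\delta-2M$ for all $n$, so $\omega(\delta)\ge\delta$. Finally, replacing $L$ by $L+\delta$ changes $w(\tau,\cdot)$ by at most $\delta\tau e^{K\tau}$. Hence $\omega(\delta)\le2C_0/\tau+\delta e^{K\tau}$, and we take $\tau=|\log\delta|/(2K)$.
\end{proof}

The next lemma replaces the finite speed of propagation, at the price of a small extra stress.

\begin{lem}[Localization]\label{loc}
There is $C_1\ge1$ with the following property. Let $A,T\ge1$ and $\delta,\eta\in(0,1]$, and set
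$$r:=(C_1A/\delta)^{1/(2s)},\qquad d:=r\big((K+1)T+1+\log(A/\eta)\big).$$
Let $z\le A$ be bounded and continuous on $[0,T]\times\R^N$. Suppose that $z(0,\cdot)\le0$ in $B_d(y_0)$ and that, classically,
$$\p_\tau z\le\I[z]+K|z|-\delta\qquad\text{in }(0,T]\times B_d(y_0).$$
Then $z(T,y_0)\le\eta$.
\end{lem}

\begin{proof}
Let $\Theta:=A\exp\big((K+1)\tau+\langle(y-y_0)/r\rangle-d/r\big)$. Then $z<\Theta$ at $\tau=0$ and outside $B_d(y_0)$. At a first contact point we split $\I[z]$ at radius $r$. We use $z\le\Theta$ for the short jumps and $z\le A$ for the long ones, and obtain
$$(K+1)\Theta\le\p_\tau z\le Cr^{-2s}\Theta+CAr^{-2s}+K\Theta-\delta.$$
This is impossible if $C_1$ is large. Hence $z(T,y_0)\le\Theta(T,y_0)=\eta$.
\end{proof}

\begin{lem}[Harnack inequality]\label{har}
Let $q\ge0$ be a bounded solution of $\p_\tau q=\I[q]+Vq$ for $\tau>\tau_*$, with $|V|\le K$. If $\tau,\tau'\ge\tau_*+2$ and $|\tau-\tau'|\le1$, then
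$$q(\tau,y)\le C\langle y-y'\rangle^{N+2s}q(\tau',y')\qquad\text{for all }y,y'\in\R^N.$$
\end{lem}

\begin{proof}
Let $\tau''=\min\{\tau,\tau'\}-1$. Then $q(\tau,\cdot)\le e^{2K}P_{\tau-\tau''}q(\tau'',\cdot)$ and $q(\tau',\cdot)\ge e^{-2K}P_{\tau'-\tau''}q(\tau'',\cdot)$. Now compare the two kernels by \eqref{heat}.
\end{proof}

\section{Proof of Theorem \ref{rate}}\label{Srate}

Let $\bar\rho,\bar\nu\in\{0,1\}$ be the limits of $\ep/h$ and $\nu$ as $\ep\to0$. Then \eqref{ueff} reads $\p_tu^0=\Hb(\bar\rho\nabla u^0,\bar\nu\I[u^0])$, and
\begin{equation}\label{limits}
|\ep/h-\bar\rho|+|\nu-\bar\nu|\le\ep^\theta\qquad\text{for some }\theta=\theta(s)\in(0,1].
\end{equation}
We first show that \eqref{ueps}, run for a short time, is consistent with \eqref{ueff}.

\begin{lem}[Consistency]\label{cons}
For every $m\ge1$ there is $m'=m'(m,s)$ such that the following holds for all small $\delta$. Let $T=\lceil1/\delta\rceil$, $\ep\le\delta^{m'}$, $t_0\in h\N$, $b\in\R$ and $\|\varphi\|_{C^3(\R^N)}\le\delta^{-m}$. If $u^\ep(t_0,\cdot)\le\varphi+b$, then for every $x_0$
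\begin{multline*}
u^\ep(t_0+hT,x_0)\le\varphi(x_0)+b\\
+hT\,\Hb\big(\bar\rho\nabla\varphi(x_0),\bar\nu\I[\varphi](x_0)+\delta\big)+(C_0+2)h.
\end{multline*}
\end{lem}

\begin{proof}
The equation is invariant under translations of $t$ and $u^\ep$ by $h\Z$. At the cost of an error $h$, we may therefore assume $t_0=b=0$ and $u^\ep(0,\cdot)=\varphi$. Let $\Phi(y)=\varphi(\ep y)/h$ and $y_0=x_0/\ep$. The function $v=u^\ep(h\tau,\ep y)/h-\Phi(y)$ solves
$$\p_\tau v=\I[v]+\nu\I[\varphi](\ep y)+F(\tau,y,\Phi+v),\qquad v(0,\cdot)=0.$$
Set $p=\bar\rho\nabla\varphi(x_0)$ and $L=\bar\nu\I[\varphi](x_0)$. Let $w$ solve \eqref{cellb} with stress $L+\delta$ and with the constant $\Phi(y_0)-p\cdot y_0$ in place of $b$.

For $\tau\le T$ we have $|v-w|\le A:=C\delta^{-m}T$. Let $d$ be given by Lemma \ref{loc} for the parameters $A$, $T$, $\delta/2$ and $\eta=1$. It is bounded by a power of $1/\delta$ depending only on $m$ and $s$. By \eqref{limits}, in $B_d(y_0)$ we have
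$$K|\Phi(y)-\Phi(y_0)-p\cdot(y-y_0)|+|\nu\I[\varphi](\ep y)-L|\le C\delta^{-m}\ep^\theta d^2\le\delta/2,$$
provided $m'$ is large. So Lemma \ref{loc} applies to $z=v-w$. Together with Lemma \ref{erg}, it gives $v(T,y_0)\le T\Hb(p,L+\delta)+C_0+1$.
\end{proof}

We now prove the upper bound for $u^\ep-u^0$. The lower bound follows by changing $u$ into $-u$. This replaces $\Hb(p,L)$ by $-\Hb(-p,-L)$ and leaves $\omega$ unchanged.

By (H4), $\nabla u_0$ and $\I[u_0]$ are bounded, so
\begin{equation}\label{init}
|u^\ep-u_0|+|u^0-u_0|\le Ct.
\end{equation}
In particular it suffices to treat small $\ep$. By comparison, $u^0$ is Lipschitz in $(t,x)$, say with constant $\Lambda$, and $\osc u^0(t,\cdot)\le\osc u_0$. Put $\delta=\ep^\alpha$, $T=\lceil1/\delta\rceil$ and $t_n=nhT$, with $\alpha$ so small that $hT\le\delta^2$. Define
$$\underline u(t,x):=\min_{t'\ge0,\,x'\in\R^N}\Big\{u^0(t',x')+\frac{|t-t'|^2+|x-x'|^2}{2\delta}\Big\}$$
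and $e_n:=\sup_x(u^\ep-\underline u)(t_n,x)$. Then $u^0-C\delta\le\underline u\le u^0$, and every minimizer lies within distance $2\Lambda\delta$ of $(t,x)$.

\step{Step 1: A smooth test function.}
Fix $x_0$ and $t_n>2\Lambda\delta$. Let $(t',x')$ be a minimizer for $\underline u(t_{n+1},x_0)$, and note that $t'>0$. Set
\begin{gather*}
a=\frac{t_{n+1}-t'}\delta,\qquad \xi=\frac{x_0-x'}\delta,\\
D(z)=u^0(t',x'+z)-u^0(t',x'),\qquad Q(z)=\xi\cdot z+\frac{|z|^2}{2\delta}.
\end{gather*}
A paraboloid touches $u^0$ from below at $(t',x')$. Hence $D\ge Q-|z|^2/\delta$ and, for every $\varrho>0$,
\begin{equation}\label{super}
a\ge\Hb(\bar\rho\xi,\bar\nu L_*),\qquad L_*:=-\int_{|z|\le\varrho}\frac{|z|^2}{2\delta}\,\mu(dz)+\int_{|z|>\varrho}D\,d\mu.
\end{equation}
Using $(t',x')$ and $(t',x'+z)$ as competitors, we also find
$$\underline u(t_n,x_0+z)\le b+\min\{Q(z),D(z)\},\qquad b:=\underline u(t_{n+1},x_0)-ahT+\frac{(hT)^2}{2\delta}.$$
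Mollifying $D$ at scale $\varsigma$ and adding a constant, we get a smooth $\widetilde D$ with $D\le\widetilde D\le D+C\varsigma$. Let $\chi$ be a standard cut-off, equal to $1$ in $B_\varrho$ and supported in $B_{2\varrho}$, and put $\varphi(x_0+z):=\chi Q+(1-\chi)\widetilde D$. Then $\underline u(t_n,\cdot)\le\varphi+b$, $\varphi(x_0)=0$, $\nabla\varphi(x_0)=\xi$ and
$$\I[\varphi](x_0)\le L_*+C\delta^{-1}\varrho^{2-2s}+C\varsigma\varrho^{-2s}\le L_*+\delta,$$
if first $\varrho$ and then $\varsigma$ are taken to be high powers of $\delta$. With this choice $\|\varphi\|_{C^3}\le\delta^{-m}$ for some $m=m(s)$. We require $\alpha\le1/m'$.

\step{Step 2: Iteration.}
Since $u^\ep(t_n,\cdot)\le\varphi+b+e_n$, Lemma \ref{cons} and \eqref{super} give
$$u^\ep(t_{n+1},x_0)\le b+e_n+hT\big(a+\omega(2\delta)\big)+(C_0+2)h.$$
Recalling the value of $b$ and that $\delta\le\omega(\delta)$, we get $e_{n+1}\le e_n+ChT\omega(\delta)$. By \eqref{init}, $e_n\le C\delta$ up to the first index with $t_n>2\Lambda\delta$. Hence $e_n\le C(\delta+t_n\omega(\delta))$ for all $n$.

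For $t\in[t_n,t_{n+1}]$, Duhamel's formula gives
$$u^\ep(t,\cdot)\le P_{\nu(t-t_n)}u^0(t_n,\cdot)+e_n+MhT\le u^0(t,\cdot)+e_n+C(hT)^{1/2}.$$
Here we used $|u^0(t_n,x+z)-u^0(t_n,x)|\le C|z|^s$ and $\int|z|^sk_\tau(z)\,dz=C\tau^{1/2}$. Since $(hT)^{1/2}\le\delta$, this proves the first inequality of Theorem \ref{rate}. The second follows from Lemma \ref{erg}.\qed

\section{Proof of Theorem \ref{sharp}}\label{Ssharp}

Here $F=f(u):=\dist(u,\Z)$ and $K=1$. The potential $W$ is periodic because $\int_0^1f=\frac14$. Our data depend only on $x_1$, and on such functions $\I$ is a positive multiple of the one-dimensional operator $-(-\Delta)^s$. So we assume $N=1$.

Clearly $0\le\Hb(p,0)\le\frac12$. For $p=0$ the cell problem is an ODE, whence
\begin{equation}\label{H0}
\Hb(0,L)=0\ \text{ for }L\in[-\tfrac12,0],\qquad \Hb(0,L)\ge\frac c{|\log L|}\ \text{ for }L\in(0,\tfrac12].
\end{equation}
We will use three elementary facts.

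(a) If $|a|\le\frac12$ and $a'\ge\frac12|a|+\delta$ on an interval, with $0<\delta\le\frac12$, then that interval has length at most $C|\log\delta|$.

(b) The equation $\p_\tau u=\I[u]+f(u)+L$ preserves the class of even functions which are non-increasing in $|y|$. Indeed, both $P_\tau$ and the non-decreasing map $u\mapsto u+f(u)+L$ preserve it, and one can run the Picard iteration with the semigroup $e^{-\tau}P_\tau$.

(c) Fix a smooth $\zeta\ge0$ in that class, positive exactly on $(-1,1)$, with $\zeta(0)=\int\zeta=1$. The function $\I[\zeta]$ is continuous, and is at least $c|y|^{-1-2s}$ for $|y|\ge1$. So $\I[\zeta]\ge-C\zeta+c\langle y\rangle^{-1-2s}$ on $\R$. By scaling, $\zeta_\ell(y):=\ell^{-1}\zeta((y-y_1)/\ell)$ satisfies
\begin{equation}\label{kap}
\I[\zeta_\ell](y)\ge-C_2\ell^{-2s}\zeta_\ell(y)+c_2(\ell+|y-y_1|)^{-1-2s},
\end{equation}
where $C_2$ and $c_2$ depend only on $s$ and $g$.

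\subsection{The case $s>\frac12$}
Now $h=\ep$ and $\nu=\ep^{2s-1}$. Let $\phi(x):=\vartheta(\langle x\rangle-1)$, with $\vartheta\in(0,1)$ to be chosen. Since $\phi$ is convex and $2s>1$, we have $0\le\I[\phi]\le A-1$ for some constant $A$.

\begin{lem}[Rise of a concave profile]\label{rise}
There are $\vartheta,c_*,C>0$ such that, for small $\ep$ and every $b\in\R$, the solution of
$$\p_\tau u=\I[u]+A\nu+f(u),\qquad u(0,y)=\Phi(y):=b-\phi(\ep y)/\ep,$$
satisfies $u(T,\cdot)\ge\Phi+c_*$ at the time $T=C|\log\ep|$.
\end{lem}

\begin{proof}
Since $\I[\Phi]+A\nu\ge\nu$, the function $v=u-\Phi$ is non-negative and non-decreasing in $\tau$. Take $c_*\le1/56$, to be fixed below independently of $\vartheta$, and let $T_0=1/(8c_*)$.

\step{Step 1: Points away from the integers.}
Given $y_1$, let $\xi'=f(\Phi(y_1)+\xi)$ with $\xi(0)=0$. The function $z=\xi-v$ satisfies $\p_\tau z\le\I[z]+|z|+\vartheta|y-y_1|$. As $k_\tau$ has a finite first moment, $z(T_0,y_1)\le C(T_0)\vartheta\le c_*$ if $\vartheta$ is small. An inspection of the ODE now shows that, for $\tau\ge T_0$,
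\begin{equation}\label{ode}
\begin{aligned}
v(\tau,y_1)&\ge c_*&&\text{if }f(\Phi(y_1))\ge3c_*,\\
v(\tau,y_1)&\ge\tfrac14&&\text{if }\Phi(y_1)\in\Z+[4c_*,\tfrac14].
\end{aligned}
\end{equation}

\step{Step 2: Points close to an integer.}
Suppose that $v(T,y_0)<c_*$ for some $T>T_0$ and $y_0\ge0$. By \eqref{ode}, $|\Phi(y_0)-k|<3c_*$ for some $k\in\Z$. Define $\ell>0$ by $\Phi(y_0+2\ell)=\Phi(y_0)-c_*$. By (b), on $[0,T]\times[y_0,y_0+2\ell]$ we have $0\le v\le2c_*$ and $|u-k|\le4c_*$. In particular $f(u)=|u-k|$ there.

Center $\zeta_\ell$ at $y_0+\ell$ and let $a(\tau)=\int\zeta_\ell\,(u-k)$. By \eqref{kap},
\begin{equation}\label{aprime}
a'\ge|a|+\nu-2C_2c_*\ell^{-2s}+c_2\int_\R\frac{v(\tau,y)\,dy}{(\ell+|y-y_0-\ell|)^{1+2s}}.
\end{equation}
If $2C_2c_*\ell^{-2s}\le\nu/2$, then $a'\ge|a|+\nu/2$.

Otherwise $\ep\ell^2\le C\ep^{1/s-1}\to0$. Since $|\Phi''|\le\ep$, on $[y_0-20\ell,y_0]$ we then have
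$$\Phi(y)=\Phi(y_0)+c_*\frac{y_0-y}{2\ell}+o(1).$$
So $\Phi-k\in[4c_*,14c_*]$ on $[y_0-20\ell,y_0-16\ell]$. By \eqref{ode}, for $\tau\ge T_0$ the last term in \eqref{aprime} is at least $c_2\,22^{-1-2s}\ell^{-2s}$. We fix $c_*$ so that $2C_2c_*\le c_2\,22^{-1-2s}$.

In both cases $a'\ge|a|+\nu/2$ on $[T_0,T]$. By (a), $T\le T_0+C|\log\nu|$, and the lemma follows.
\end{proof}

Take $b=0$ and set $U(t,x):=\ep u(t/\ep,x/\ep)$. Iterating Lemma \ref{rise} gives
\begin{equation}\label{Ulow}
U(t,0)\ge c_*t/T-\ep.
\end{equation}
Moreover $U\le t-\phi$, because $\I[\Phi]\le0$ and $A\nu+f\le1$.

Let $R>0$ satisfy $\phi(R)=1$. Choose a smooth $u_0\ge-\phi$ with $u_0=-\phi$ on $[-R,R]$ and $u_0=B$ for $|x|\ge R+1$, where $B$ is a large constant.

We claim that $z:=u^\ep-U\ge0$ for $t\le1$. Since $f\ge0$, we have $u^\ep\ge P_{\nu t}u_0\ge u_0-1$ for small $\ep$. So $z\ge B-2$ for $|x|\ge R+1$. Also
$$\p_tz\ge\nu(\I[z]-A)-|z|/\ep.$$
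At a negative minimum of $e^{-2t/\ep}z$ we would have $\p_tz\le-2|z|/\ep$ and $\I[z]\ge c(R)(B-2)>A$. This is a contradiction, and the claim is proved.

On the other hand $u^0\le u_0+t/2$, so $u^0(t,\pm R)\le0$ for $t\le1$. The limit equation is local and $\Hb(0,0)=0$. Comparison with $0$ on $[-R,R]$ therefore gives $u^0(t,0)\le0$. Together with \eqref{Ulow}, this proves Theorem \ref{sharp} for $s>\frac12$.

\subsection{The case $s<\frac12$}
Now $h=\ep^{2s}$ and $\nu=1$. We first show that a front travels a long way in logarithmic time, even against a small stress.

\begin{lem}[Spreading]\label{spread}
There is $\ell_0>0$ with the following property. For $\gamma<1/(2s)$ and small $\delta$, the solution of
$$\p_\tau z=\I[z]+f(z)-\delta,\qquad z(0,y)=z_0(y):=-\delta+\tfrac12\zeta(y/\ell_0),$$
satisfies $-\delta\le z\le1$, and $z\ge\frac14$ for $|y|\le\delta^{-\gamma}$ and $\tau\ge C_\gamma|\log\delta|$.
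\end{lem}

\begin{proof}
The constants $-\delta$ and $1-\delta$ are solutions, which gives the first assertion. Choose $\ell_0$ with $C_2\ell_0^{-2s}\le\frac12$. Where $z_0=-\delta$ we have $\I[z_0]>0$ and $f(z_0)=\delta$. Elsewhere \eqref{kap} gives $\I[z_0]+f(z_0)-\delta\ge c\ell_0^{-2s}-2\delta\ge0$. Thus $z_0$ is a subsolution, and $z$ is non-decreasing in $\tau$.

Suppose that $z(\tau_0,\cdot)\ge\frac14$ on $[-\varrho,\varrho]$. Let $\ell\ge\max\{\varrho,\ell_0\}$ satisfy $\varrho\,\ell^{-1-2s}\ge C_3\delta$, with $C_3$ large. As long as $z(\tau,\ell)<\frac14$, fact (b) gives $f(z)=|z|$ on $[\ell,3\ell]$. Center $\zeta_\ell$ at $2\ell$ and let $a=\int\zeta_\ell z$. Applying \eqref{kap} against $z+\delta\ge0$, we get for these $\tau\ge\tau_0$
$$a'\ge-\tfrac12(a+\delta)+c\varrho\,\ell^{-1-2s}+|a|-\delta\ge\tfrac12|a|+\delta.$$
By (a) and (b), $z\ge\frac14$ on $[-\ell,\ell]$ after a further time $C|\log\delta|$.

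We start from a radius $\varrho_0>0$, independent of $\delta$, within which $z_0\ge\frac14$. We then iterate with $\varrho_{n+1}=(\varrho_n/(C_3\delta))^{1/(1+2s)}$. Setting $\varrho_\infty=(C_3\delta)^{-1/(2s)}$, we have
$$\log(\varrho_\infty/\varrho_n)=(1+2s)^{-n}\log(\varrho_\infty/\varrho_0).$$
So $\varrho_n\ge\delta^{-\gamma}$ for some $n$ depending only on $\gamma$ and $s$.
\end{proof}

\step{Step 1: The datum.}
Let $G$ be the multiple of the Riesz potential $|\cdot|^{2s-1}*\zeta$ for which $\I[G]=-\zeta$. It is smooth and positive, and each of its derivatives, including $G$ itself, is $O(\langle x\rangle^{2s-1})$. Set
$$b=\frac2{1-2s},\qquad x_j=\sgn(j)|j|^b,\qquad u_0(x)=\frac14\sum_{|j|\ge j_0}G(x-x_j),$$
with $j_0\ge2$ to be chosen. Since $|x_i-x_j|\ge2^{1-b}|i-j|^b$ and $b(1-2s)=2$, each derivative of $u_0$ is bounded uniformly in $j_0$, and $0<u_0(0)\le C/j_0$. The intervals $[x_j-1,x_j+1]$ are disjoint, so $-\frac14\le\I[u_0]\le0$. By \eqref{H0},
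$$u^0(t,x)=u_0(x)\qquad\text{for all }t.$$
Let $c_1:=\frac18\min_{[-1,1]}G$. We have $u^\ep\ge0$ and, by Theorem \ref{rate},
\begin{equation}\label{seed}
u^\ep(t,x)\ge c_1\qquad\text{if }t\le1\text{ and }|x-x_j|\le1\text{ for some }|j|\ge j_0.
\end{equation}
Here and below $\ep$ is small, depending on $j_0$. The constants do not depend on $j_0$.

\step{Step 2: The solution rises between the bumps.}
Put $\delta=\ep^{16bs}$ and $\gamma=\frac1{2s}(1-\frac1{2b})$. Take $T=C|\log\ep|$ so large that $T\ge C_\gamma|\log\delta|$ and that the solution of $\xi'=f(\xi)-\delta/2$, $\xi(0)=\frac18$, satisfies $\xi(T)\ge1-3\delta/4$. We claim that
\begin{equation}\label{floor}
u^\ep(t,x)\ge\frac t{2T}-2h\qquad\text{for }t\le1,\ |x|\le1/\ep.
\end{equation}

Let $u(\tau,y)=u^\ep(h\tau,\ep y)/h$. Let $d$ be given by Lemma \ref{loc} for the parameters $A=2/h$, $T$, $\delta/2$ and $\eta=\delta/4$, and put $X=2d/h$. Then
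$$\ep^{-1}\delta^{-1/(2s)}\le d\le X\le\ep^{-3}\delta^{-1/(2s)}.$$
Hence each $y\in[-X,X]$ has a point $x_j/\ep$, with $|j|\ge j_0$, within distance
$$C\ep^{-1}(\ep X)^{1-1/b}\le C\ep^{-3}\delta^{-(1-1/b)/(2s)}\le\delta^{-\gamma}.$$

Suppose that $u(\tau_0,\cdot)\ge k-\delta$ on $[-Y,Y]$, where $Y\le X$, $\tau_0+2T\le1/h$, and $k$ is an integer with $0\le k\le1/(hT)$. Given $|y|\le Y-d$, pick $x_j/\ep$ as above. By \eqref{seed}, $k+z_0(\cdot-x_j/\ep)\le u(\tau_0,\cdot)$ on $[y-d,y+d]$. Apply Lemma \ref{loc} to $k+z(\tau,\cdot-x_j/\ep)-u(\tau_0+\tau,\cdot)$. By Lemma \ref{spread}, we find
$$u(\tau_0+T,\cdot)\ge k+\tfrac18\qquad\text{on }[-Y+d,Y-d].$$
A second application of Lemma \ref{loc}, to $k+\xi(\tau)-u(\tau_0+T+\tau,\cdot)$, gives
$$u(\tau_0+2T,\cdot)\ge k+1-\delta\qquad\text{on }[-Y+2d,Y-2d].$$

Let $n=\lfloor t/(2hT)\rfloor$. We repeat this argument $n$ times, starting from $k=0$, $Y=X$ and $\tau_0=t/h-2nT$. The final interval contains $[-d/h,d/h]$, and \eqref{floor} follows.

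\step{Step 3: Transfer to the origin.}
Fix $t\in(0,1]$ and put $\kappa=t/(5T)$. Let
$$n=\lceil\kappa^{-2}\rceil,\qquad R=2n^b,\qquad V=\frac14\sum_{j_0\le|j|\le n}G(\cdot-x_j).$$
Then $V(0)\ge u_0(0)-C\kappa^2$, and $V\le C/n\le\kappa/2$ outside $(-R,R)$. Let $0\le\chi\le1$ be a smooth cut-off supported in $[-1,1]$, with $\chi(0)=1$. By Theorem \ref{rate} and \eqref{floor}, there is $C_4$, independent of $t$ and $j_0$, such that for small $\ep$
\begin{equation}\label{restart}
u^\ep(t',x)\ge\widetilde u_0(x):=\max\{V(x)-C_4\kappa,\ \kappa\chi(\ep x)\}\qquad\text{for }t'\in[t/2,t].
\end{equation}
Let $\widetilde u$ solve \eqref{ueff} with datum $\widetilde u_0$. By \eqref{H0}, $\kappa\chi(\ep x)$ is a stationary subsolution, so $\widetilde u\ge\kappa\chi(\ep x)$.

Let $\theta(t')=c_3t'/|\log\kappa|$, with $c_3$ small, and define $t_1$ by $\theta(t_1)=(C_4+\frac12)\kappa$. Note that $t_1\to0$ as $\ep\to0$. For $t'\in[0,t_1]$ consider
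$$\Psi(t',x):=V-C_4\kappa+\theta(t')\Big(1-\frac V{2c_1}\Big)-\frac\kappa8\,\frac{G(x/(2R))}{\|G\|_\infty}-\kappa(1-\chi(\ep x)).$$
We have $\Psi\le\widetilde u$ at $t'=0$, and $\Psi\le\kappa\chi(\ep x)\le\widetilde u$ for $|x|\ge R$. For $|x|<R$,
$$\I[\Psi]\ge\I[V]+c\kappa R^{-2s}-C\ep^{2s}\ge\I[V]+\kappa^{C},$$
because $R$ is bounded by a power of $1/\kappa$, while $\ep$ is smaller than any power of $\kappa$. We now use \eqref{H0}. Where $\I[V]=0$, it gives $\Hb(0,\I[\Psi])\ge\theta'\ge\p_{t'}\Psi$ if $c_3$ is small. Where $\I[V]\ne0$ we have $V\ge2c_1$, so $\p_{t'}\Psi\le0\le\Hb(0,\I[\Psi])$. By comparison, $\widetilde u\ge\Psi$.

Choose $j_0$ so that $(C_4+\frac12)u_0(0)\le c_1/4$. Then
$$\widetilde u(t_1,0)\ge\Psi(t_1,0)\ge u_0(0)+\kappa/4-C\kappa^2.$$
Finally, restart \eqref{ueps} at time $t-t_1$ from the datum $\widetilde u_0$, which is bounded in $W^{1,\infty}$ uniformly in $\ep$. By \eqref{restart} and Theorem \ref{rate},
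$$u^\ep(t,0)\ge\widetilde u(t_1,0)-C\Big(\ep^\alpha+\frac{t_1}{|\log\ep|}\Big)\ge u_0(0)+\frac\kappa4-o(\kappa).$$
Since $\kappa=ct/|\log\ep|$ and $u^0=u_0$, Theorem \ref{sharp} is proved.\qed

\section{Proof of Theorem \ref{alg}}\label{Salg}

The key point is that, if the average speed is positive, the solution never slows down by more than a power of that speed.

\begin{lem}[Lower bound for the speed]\label{speed}
Under the assumptions of Theorem \ref{alg}, there are $A\ge1$ and $c>0$ with the following property. Whenever $\lam=\Hb(p,L)>0$, equation \eqref{cell} has a solution $w$ such that $w-\lam\tau$ is bounded and
$$\p_\tau w\ge c\min\{\lam,\lam^A\}\qquad\text{for all large }\tau\text{ and all }y.$$
\end{lem}

Let us first deduce the theorem. Denote this lower bound by $m_\lam$. For large $\tau_1$, the function $w(\tau_1+(1+\delta/m_\lam)\tau,y)$ is a supersolution of \eqref{cell} with stress $L+\delta$. Hence
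\begin{equation}\label{lip}
\Hb(p,L+\delta)-\Hb(p,L)\le\frac{\delta\lam}{m_\lam}\le C\delta\max\{1,\lam^{1-A}\}.
\end{equation}
Now let $p$ and $L$ be arbitrary, and suppose $\kappa:=\Hb(p,L+\delta)-\Hb(p,L)>0$. Changing $u$ into $-u$ if necessary, we may assume $\Hb(p,L+\delta)\ge\kappa/2$. Pick $L'\in[L,L+\delta]$ with $\Hb(p,L')=\Hb(p,L+\delta)-\kappa/4\ge\kappa/4$. Applying \eqref{lip} at $L'$, we get $\kappa\le C\delta\max\{1,\kappa^{1-A}\}$. So $\omega(\delta)\le C\delta^{1/A}$ for $\delta\le1$, and Theorem \ref{alg} follows from Theorem \ref{rate}.

\subsection{Proof of Lemma \ref{speed}}\mbox{}

\step{Step 1: A monotone solution.}
Let $w^0$ solve \eqref{cell} with datum $0$, and let $T_0=C_0/\lam$. Then $w^0(T_0,\cdot)\ge0$. Since the equation is autonomous, $w^0(\tau+T_0,\cdot)\ge w^0(\tau,\cdot)$ for all $\tau$. Let $w$ be the solution with datum $\max_{0\le\tau'\le T_0}w^0(\tau',\cdot)$. Then
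$$w(\tau,\cdot)\ge\max_{\tau\le\tau'\le\tau+T_0}w^0(\tau',\cdot)\ge w(0,\cdot),$$
so $w$ is non-decreasing in $\tau$. Also $|w-\lam\tau|\le C_*:=3C_0+1$. With $T=\lceil(2C_*+1)/\lam\rceil$, this gives
\begin{equation}\label{gain}
w(\tau+T,y)-w(\tau,y)\ge\lam T-2C_*\ge1.
\end{equation}
The function $q=\p_\tau w\ge0$ solves $\p_\tau q=\I[q]+Vq$, where $V=-W''(w+p\cdot y)$. By Lemma \ref{har}, $0<q\le C(1+\lam)$ for $\tau\ge3$. For any fixed $\lam_0>0$ and all $\lam\ge\lam_0$, the time $T$ is bounded, so \eqref{gain} and Lemma \ref{har} give $q\ge c\lam$.

From now on $\lam$ is small. In particular $q\le C$ and $\lam T\le C$. Set
$$\eta=\lam^{1+2/\beta},\qquad\ell=\lam^{-1/(2s)},\qquad d=\lam^{-A_1},\qquad R=(T+1)d,$$
where first $A_1$ and then $A$ will be chosen large. Suppose by contradiction that $q(\tau_0,y_0)\le\lam^A$ for some $\tau_0\ge T+4$. Balls are centered at $y_0$ unless otherwise indicated. By Lemma \ref{har},
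$$q(\tau_0,\cdot)\le m:=CR^{N+2s}\lam^A\qquad\text{in }B_R.$$
We will show that $q(\cdot,y_0)\le\eta$ either on $[\tau_0-T,\tau_0]$ or on $[\tau_0,\tau_0+T]$. Since $T\eta<1$, this contradicts \eqref{gain}.

Observe that if $|\tau-\tau_0|\le T$ and $q(\cdot,y)\le\eta$ between $\tau$ and $\tau_0$, then
\begin{equation}\label{frozen}
|V(\tau,y)-V(\tau_0,y)|\le C(T\eta)^\beta\le\lam.
\end{equation}
We distinguish two cases according to the sign of the quadratic form
$$Q_\tau(\varphi):=-\frac12\iint(\varphi(y+z)-\varphi(y))^2\,\mu(dz)\,dy+\int V(\tau,\cdot)\varphi^2.$$

\step{Step 2: The unstable case.}
Assume that $Q_{\tau_0}(\varphi)>0$ for some $\varphi\in C_c^\infty(B_R)$ with $\int\varphi^2=1$. The elementary inequality
$$(q_1-q_2)\big(\varphi_1^2/q_1-\varphi_2^2/q_2\big)\le(\varphi_1-\varphi_2)^2$$
gives $\frac d{d\tau}\int\varphi^2\log q\ge Q_\tau(\varphi)$. Suppose that $q\le\eta$ on $[\tau,\tau_0]\times B_R$, with $\tau\ge\tau_0-T$. By \eqref{frozen}, the derivative is at least $-\lam$ on $[\tau,\tau_0]$. Hence
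$$\int\varphi^2\log q(\tau,\cdot)\le\log m+\lam T,$$
and so $\inf_{B_R}q(\tau,\cdot)\le Cm$. Lemma \ref{har} then gives $\sup_{B_R}q(\tau,\cdot)\le CR^{N+2s}m\le\eta/2$, if $A$ is large. By continuity, $q\le\eta$ on all of $[\tau_0-T,\tau_0]\times B_R$.

\step{Step 3: The stable case.}
Otherwise, by density, $Q_{\tau_0}\le0$ on all $H^s$ functions supported in $\overline{B_R}$. We prove by induction on $n\le T$ that $q\le\eta$ on $[\tau_0,\tau_0+n]\times B_{R-nd}$. The case $n=0$ holds since $m\le\eta$.

Assume the statement for some $n<T$, and let $y_1\in B_{R-(n+1)d}$. Put
$$\psi_0(y)=\Big\langle\frac{y-y_1}\ell\Big\rangle^{-(N+2s)/2},\qquad\psi=\big(\psi_0-\langle d/\ell\rangle^{-(N+2s)/2}\big)_+,$$
so that $\psi$ vanishes outside $B_d(y_1)\subset B_{R-nd}$. We have
$$\Gamma(y):=\int(\psi(y+z)-\psi(y))^2\mu(dz)\le\int(\psi_0(y+z)-\psi_0(y))^2\mu(dz)\le C\lam\psi_0(y)^2.$$
For the last inequality, scale to $\ell=1$ and $y_1=0$. Then use $|\nabla\psi_0|\le C\psi_0/\langle y\rangle$ for $|z|\le\langle y\rangle/2$, and $\psi_0\in L^2$ for the remaining $z$. A direct computation also gives $\int(\psi_0-\psi)^2\le C\ell^{N+2s}d^{-2s}$.

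Let $E(\tau)=\int\psi^2q^2$. For $\tau\in[\tau_0,\tau_0+n]$, \eqref{frozen} gives $Q_\tau(\psi q)\le\lam E$. Therefore
\begin{align*}
E'&=2Q_\tau(\psi q)+\iint q(y)q(y+z)(\psi(y+z)-\psi(y))^2\mu(dz)\,dy\\
&\le2\lam E+\int q^2\,\Gamma\le C\lam\big(E+\ell^{N+2s}d^{-2s}\big).
\end{align*}
Since $\lam T\le C$, on this time interval
$$E\le C\big(\ell^Nm^2+\ell^{N+2s}d^{-2s}\big)\le\lam\eta^2,$$
for $A_1$ and then $A$ large. As $\psi\ge\frac12$ in $B_1(y_1)$, Lemma \ref{har} yields $q(\tau,y_1)\le C\lam^{1/2}\eta\le\eta$ for all $\tau\in[\tau_0,\tau_0+n+1]$. This completes the induction and the proof.\qed

\section{Proof of Theorem \ref{orowan}}\label{Sor}

On functions of the variable $p\cdot y/|p|_g$, the operator $\I$ acts as the one-dimensional operator $-(-\Delta)^s$. So $\Hb(p,L)$ equals the one-dimensional effective Hamiltonian at $(|p|_g,L)$. We may thus assume $N=1$, $\I=-(-\Delta)^s$ and $0<p\le1$. As usual, $\I$ vanishes on linear functions. Fix $\theta$ with $\max\{0,2s-1\}<\theta<\min\{1,2s\}$.

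\subsection{Preliminary results}

\begin{lem}[Hull function]\label{hull}
There are $c\in\R$ and a non-decreasing function $U$ with $U(y+1/p)=U(y)+1$ such that
\begin{equation}\label{tw}
cU'=\I[U]+L-W'(U),\qquad\Hb(p,L)=cp,\qquad c\int_0^{1/p}(U')^2=L.
\end{equation}
With constants independent of $p$ and $L$, we have
\begin{equation}\label{Ureg}
\|U'\|_{C^\theta}\le C,\qquad0<U'(y)\le C\langle y-y'\rangle^{1+2s}U'(y'),
\end{equation}
and, for every $\eta\in(0,1)$,
\begin{equation}\label{interp}
|\I[U](y)|\le C\eta^{1+\theta-2s}+C\eta^{2s}+C_\eta U'(y).
\end{equation}
\end{lem}

\begin{proof}
Let $S_\tau$ be the flow of $\p_\tau u=\I[u]+L-W'(u)$. Consider the continuous non-decreasing functions $U$ with $U(y+1/p)=U(y)+1$ and $\int_0^{1/p}U=0$. They form a closed, bounded, convex set for the uniform distance. The map
$$U\mapsto(S_1U)(\cdot-c_U),\qquad c_U:=\int_0^{1/p}S_1U,$$
sends this set into itself. It is continuous, and compact by \eqref{holder}. Schauder's theorem gives $U$ and $c$ with $S_1U=U(\cdot+c)$.

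For $\tau>0$, the function $S_\tau U$ satisfies the same relation. Slide $U(\cdot+a)$ until it touches $S_\tau U$ from above. If the two functions were different, $S_1$ would order them strictly, which is impossible since it translates both. So $S_\tau U=U(\cdot+a(\tau))$. The function $a$ is continuous and additive, hence $a(\tau)=c\tau$. This gives $\Hb(p,L)=cp$.

The difference quotients of $U(y+c\tau)$ in $y$ are non-negative and have integral $1$ over a period. They solve linear equations as in Lemma \ref{har}. That lemma and \eqref{holder} give \eqref{Ureg}, and in particular $U$ solves the equation in \eqref{tw} classically. Multiply it by $U'$ and integrate over a period. The term with $W'$ vanishes, and so does $\int_0^{1/p}U'\,\I[U]$, because $U-py$ is periodic and $\I$ is symmetric. This is the last identity in \eqref{tw}.

For \eqref{interp}, split the integral defining $\I[U]$ at $|z|=\eta$ and $|z|=1/\eta$. Use \eqref{Ureg} in the first two regions and $\osc(U-py)\le1$ in the third.
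\end{proof}

\begin{lem}[Layers]\label{layer}
Let $\phi$ be a bounded, non-decreasing, non-constant solution of $\I[\phi]=W'(\phi)$, with limits $a<b$ at $\mp\infty$. Then $\phi'>0$ and $W'(a)=W'(b)=0$, and $W>W(a)=W(b)$ in $(a,b)$. Moreover $(a,b)$ determines $\phi$ up to translations.
\end{lem}

\begin{proof}
The proofs of \eqref{Ureg} and \eqref{interp} apply to $\phi$. Since $\phi'$ is integrable and uniformly continuous, it tends to $0$ at infinity. So \eqref{interp} gives $W'(a)=W'(b)=0$.

Let $X=\phi^{-1}$. Restrict the integral defining $\I[\phi]$ to $|z|>\eta$ and write the increments of $\phi$ as integrals of $\phi'$. We obtain, uniformly in $u\in(a,b)$,
$$W'(u)=\lim_{\eta\to0}\int_a^b\mathcal K_\eta(u,v)\,dv,\qquad \mathcal K_\eta(u,v):=\frac{C_s\,\sgn(v-u)}{\max\{\eta,|X(v)-X(u)|\}^{2s}},$$
with $C_s>0$. By antisymmetry, for every measurable $E\subset(a,b)$,
\begin{equation}\label{flux}
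\int_EW'=\lim_{\eta\to0}\int_E\int_{(a,b)\setminus E}\mathcal K_\eta(u,v)\,dv\,du.
\end{equation}
The choices $E=(a,b)$ and $E=(a,u)$ give $W(b)=W(a)$ and $W(u)>W(a)$.

Now let $X_1,X_2$ be the inverses of two such solutions with the same range, and let $E=\{X_1-X_2>r\}$ with $r\in\R$. For $u\in E$ and $v\notin E$, the corresponding kernels satisfy $\mathcal K_\eta^1(u,v)\ge \mathcal K^2_\eta(u,v)$, and the inequality is strict in the limit $\eta\to0$. Subtracting the two identities \eqref{flux} and using Fatou's lemma, we see that $E$ or its complement is a null set. As $r$ is arbitrary, $X_1-X_2$ is constant.
\end{proof}

\subsection{Conclusion of the proof}
Take $(p_n,L_n)\to(0,0)$ with $p_n>0$ and $L_n\ne0$. Let $U_n$ and $c_n$ be given by Lemma \ref{hull}, and let $X_n=U_n^{-1}$. By \eqref{tw},
\begin{equation}\label{ratio}
\frac{p_nL_n}{\Hb(p_n,L_n)}=\int_0^{1/p_n}(U_n')^2=\int_0^1U_n'(X_n(u))\,du.
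\end{equation}
It suffices to find the limit of the last integral along a subsequence.

\step{Step 1: The speed tends to zero.}
Fix $u_\pm$ with $\pm W'(u_\pm)>0$. Evaluate the equation in \eqref{tw} at $X_n(u_+)$ if $c_n\ge0$, and at $X_n(u_-)$ otherwise. At that point $|\I[U_n]|\ge\min|W'(u_\pm)|-|L_n|$. By \eqref{interp}, $U_n'$ is bounded below there by a positive constant. By \eqref{Ureg}, so is $\int_0^{1/p_n}(U_n')^2$. Hence $|c_n|\le C|L_n|\to0$.

\step{Step 2: The limit profiles.}
For each $u$, the functions $U_n(\cdot+X_n(u))$ are precompact in $C^1_{loc}$, by \eqref{Ureg}. Any limit is a non-decreasing solution of $\I[\phi]=W'(\phi)$ with $\phi(0)=u$ and $\osc\phi\le1$. The passage to the limit in $\I$ is justified by \eqref{Ureg} and by $\osc(U_n-p_ny)\le1$.

Choose a point $u_i$ in each component of $\{W'\ne0\}$. By a diagonal argument we may assume that $U_n(\cdot+X_n(u_i))\to\phi_i$ for every $i$. Each $\phi_i$ is non-constant, since $W'(u_i)\ne0$. By Lemma \ref{layer}, its range $J_i$ is an open interval whose endpoints are critical points of $W$. So the intervals $J_i$ cover $\{W'\ne0\}$.

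If $u\in J_i$, then $X_n(u)-X_n(u_i)\to\phi_i^{-1}(u)$. Consequently, if two of these intervals meet, the two profiles are translates of each other and the intervals coincide.

Since $\int_{J_i}W'=0$ and $W'=0$ outside $\bigcup_i J_i$, the function $W$ is constant on the complement of $\bigcup_i J_i$. By Lemma \ref{layer} it is larger than this constant inside each $J_i$. Thus the $J_i$ are exactly the components of $\{W>\min W\}$. This proves the existence of $\phi_J$, and Lemma \ref{layer} gives its uniqueness.

\step{Step 3: Passage to the limit.}
If $u$ belongs to a component $J$, then $U_n'(X_n(u))\to\phi_J'(\phi_J^{-1}(u))$. If $W(u)=\min W$, then Lemma \ref{layer} shows that every limit of $U_n(\cdot+X_n(u))$ is constant, so $U_n'(X_n(u))\to0$. As $U_n'\le C$, dominated convergence shows that \eqref{ratio} tends to
$$\sum_J\int_J\phi_J'(\phi_J^{-1}(u))\,du=\sum_J\int_\R(\phi_J')^2\in(0,C],$$
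the sums being taken modulo $\Z$. This limit does not depend on the subsequence, and Theorem \ref{orowan} is proved.\qed

\end{document}
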